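\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Irad}{I_{\mathrm{rad}}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Polygonal clusters for a cosmic string equation]{Polygonal clusters and the range of the total mass for a cosmic string equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35B44, 35B06}
\keywords{Cosmic string equation, non-radial solutions, non-simple blow-up, Pohozaev identity, area comparison}

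\begin{document}

\begin{abstract}
The planar equation $-\Delta u=e^{au}+|x|^{2N}e^u$ describes a self-gravitating string of multiplicity $N$. Poliakovsky and Tarantello determined the interval of total masses of its radial solutions. Tarantello asked whether this interval contains the mass of every solution when $a<1/(2(N+1))$ or $a>2/(N+1)$. We prove that it does throughout the first range, which determines the solvability of the problem there. In the second range the answer is negative. We construct solutions whose cores form a regular polygon around the string and whose mass lies below the radial interval. They exist for every $a>0$ when $N$ is large, and for an interval of values of $a$ whenever $N>1$. Under explicit conditions their masses fill intervals.
\end{abstract}
\maketitle

\section{Introduction and main results}

In the plane $\R^2=\C$, we study classical solutions of the cosmic string equation
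\begin{equation}\label{eq:main}
 -\Delta u=e^{au}+|x|^{2N}e^u,\qquad
 \int_{\R^2}\bigl(e^{au}+|x|^{2N}e^u\bigr)\,dx<\infty,
\end{equation}
where $a>0$ and $N>0$. We write $A=1/a$ and $n=N+1$, assume $A\ne n$, and set
\[
 \beta_1=\frac1{2\pi}\int_{\R^2}e^{au},\qquad
 \beta_2=\frac1{2\pi}\int_{\R^2}|x|^{2N}e^u,\qquad
 \beta=\beta_1+\beta_2 .
\]
By \cite{CGS} (see also \cite{Ta}), every solution satisfies
\begin{equation}\label{eq:known}
 \lim_{|x|\to\infty}x\cdot\nabla u=-\beta,\qquad
 \beta>2\max\{A,n\},\qquad
 \beta^2=4A\beta_1+4n\beta_2 .
\end{equation}
The last relation is the Pohozaev identity. It places $\beta$ strictly between $4A$ and $4n$.

The problem is to find the set $\cM(a,N)$ of total masses $\beta$ of solutions. Poliakovsky and Tarantello \cite{PT1,PT2} solved it in the radial class. For $N>-1$ and $A\ne n$, a radial solution of mass $\beta$ exists if and only if
\begin{equation}\label{eq:radial}
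 \beta\in\Irad:=\Bigl(4\max\bigl\{\min\{A,n\},|A-n|\bigr\},\ 4\max\{A,n\}\Bigr),
\end{equation}
and it is then unique. For $n/2\le A\le2n$, the Pohozaev identity therefore gives $\cM(a,N)=\Irad$. Tarantello \cite[Introduction]{Ta} asked whether this equality persists in the two remaining ranges
\[
 a<\frac1{2(N+1)}\qquad\text{and}\qquad a>\frac2{N+1}.
\]
She also posed the open problem of whether the inequalities
\begin{equation}\label{eq:partial}
 \beta_1<4A,\qquad \beta_2<4n,
\end{equation}
which hold for radial solutions, hold for all solutions. The two questions are equivalent, because the Pohozaev identity can be written in either of the forms
\begin{equation}\label{eq:equiv}
 \begin{aligned}
 4(n-A)(\beta_1-4A)&=(\beta-4A)\bigl(4(n-A)-\beta\bigr),\\
 4(A-n)(\beta_2-4n)&=(\beta-4n)\bigl(4(A-n)-\beta\bigr).
 \end{aligned}
\end{equation}

We show that the answer is affirmative in the whole first range, and we give counterexamples in the second.

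Earlier work includes perturbative existence results \cite{Chae}, lower bounds for blow-up masses \cite{BC}, symmetry on bounded domains \cite{GJM}, and the blow-up analysis of \cite{Ta}. Non-radial solutions were exhibited in \cite{PT1}, and \cite{Ta} contains an explicit sequence with several cores of equal mass. These examples left the question open. It is also recorded in \cite{BC}, and its analogue for singular Liouville systems is raised in \cite{PT3}.

Our first result comes from an area comparison for the metric $e^{au}|dx|^2$, with distances measured from infinity.

\begin{theorem}[Sharpness of the radial interval]\label{thm:sharp}
Let $N>0$ and $0<a\le2/(N+1)$, with $a\ne1/(N+1)$. Then every solution of \eqref{eq:main} satisfies \eqref{eq:partial}, and $\cM(a,N)=\Irad$.
\end{theorem}

The counterexamples rest on an idea of Lee and Zhang \cite{LZ}, who constructed non-simple blow-up for the Chern--Simons--Higgs equation. There the mass of a core varies continuously. It can be tuned so that, on a regular $S$-gon, the attraction between the cores cancels the repulsion from a central vortex. This balance does not depend on the size of the polygon, which is selected by a term of higher order. Such polygons also account for the exceptional fluxes in \cite{CKL}.

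For \eqref{eq:main}, a core away from the origin carries both exponentials, and the string repels only the part of its mass that comes from $|x|^{2N}e^u$. If this part is a fraction $t$, the core has mass $4\mu$ with $\mu=A+(1-A)t$, and the balance reads $(S-1)\mu=Nt$. Its solution is $\mu=m_S$, where
\begin{equation}\label{eq:data}
 m_S=\frac{N}{a(n-S)+S-1},\qquad B_S=4Sm_S,\qquad \gamma_S=\frac nS-2m_S .
\end{equation}
The numbers $B_S$ are the equal-mass case of one of the blow-up alternatives listed in \cite{Ta}. If $\gamma_S>0$, then $B_S<2n$, so by \eqref{eq:known} the polygon alone cannot approximate a solution. In that case we surround it by a singular Liouville bubble at a much larger scale.

\begin{theorem}[Polygonal solutions below the radial interval]\label{thm:polygon}
Let $S$ be an integer such that
\begin{equation}\label{eq:hyp}
 2\le S<n,\qquad m_S>|A-1|,\qquad B_S<4(n-A),\qquad \gamma_S\notin\{0,1,2,\dots\}.
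\end{equation}
Then $a>2/(N+1)$, and $B_S^*:=\max\{B_S,4n-B_S\}$ satisfies $2n<B_S^*<\inf\Irad$. Moreover:
\begin{enumerate}
\item[(i)] For every small $\eps>0$, \eqref{eq:main} has a solution $u_\eps$, invariant under the symmetries of a regular $S$-gon, whose mass tends to $B_S^*$ as $\eps\to0$. These solutions are not radial and have $\beta_1>4A$. There are $d_\eps>0$ such that, for each $j$,
\[
 u_\eps\bigl(d_\eps e^{2\pi ij/S}(1+\eps z/S)\bigr)-u_\eps(d_\eps)
\]
converges locally uniformly to a radial solution of \eqref{eq:profile} of mass $4m_S$.
\item[(ii)] If $\gamma_S<0$ and $a\ne1$, then $(B_S,B_S+\delta)\subset\cM(a,N)$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $N=S=2$, we have $B_2=16/(1+a)$, and \eqref{eq:hyp} holds for $1<a<1+\sqrt2$, $a\ne5/3$. For instance, when $a=3/2$ the radial interval is $(28/3,12)$, whereas every $\beta$ slightly larger than $32/5$ is attained. As $a\to5/3$, the value $B_2^*$ tends to the lower bound $2n=6$ in \eqref{eq:known}.
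\end{remark}

\begin{corollary}[Failure of sharpness]\label{cor:failure}
\leavevmode
\begin{enumerate}
\item[(i)] For every $N>1$, there is an open interval of values of $a$ for which $\cM(a,N)\ne\Irad$.
\item[(ii)] For every $a>0$, we have $\cM(a,N)\ne\Irad$ for all sufficiently large $N$.
\item[(iii)] If $1/2\le a\le2$, then $\cM(a,N)$ meets every subinterval of $(2n,4n)$ of length greater than $12$.
\end{enumerate}
\end{corollary}

In (iii), the radial interval has length $4A\le8$, while $(2n,4n)$ is the whole interval allowed by \eqref{eq:known}. We do not determine $\cM(a,N)$ exactly for $a>2/(N+1)$, and in that range our results do not cover $N\le1$.

For integer $N$, equation \eqref{eq:main} describes $N$ superimposed strings in a massive $W$-boson model coupled to gravity, and $\beta$ is related to their energy \cite{PT1,Yang}. Thus, for small $a(N+1)$, dropping rotational symmetry produces no new values of $\beta$. For fixed $a$ and large multiplicity, it does.

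Section~\ref{sec:prelim} describes the profiles and their linearizations, and Section~\ref{sec:area} proves Theorem~\ref{thm:sharp}. Sections~\ref{sec:reduction} and~\ref{sec:tail} contain the reduction and the expansion of the mass. The constructions are completed in Section~\ref{sec:completion}.

\section{Planar profiles and linearized operators}\label{sec:prelim}

\subsection{Profiles with two exponentials}
Write $\rho=|z|$, $\jp z=(1+|z|^2)^{1/2}$, $a_1=a$ and $a_2=1$. For $\lambda>0$, let $U=U_\lambda$ be the radial solution of
\begin{equation}\label{eq:profile}
 -\Delta U=F:=F_1+F_2,\qquad F_1=\lambda e^{aU},\quad F_2=e^U,\qquad U(0)=0 .
\end{equation}
Define
\[
 \mu_i=\frac1{8\pi}\int_{\R^2}F_i,\quad \mu=\mu_1+\mu_2,\quad t=\frac{\mu_2}\mu,\quad
 \sigma_i=4a_i\mu-2,\quad \sigma=\min\{\sigma_1,\sigma_2\}.
\]

\begin{lemma}[The family of profiles]\label{lem:profile}
The masses $\mu_i$ are finite and continuous in $\lambda$, and $\sigma>0$. Locally uniformly in $\lambda$,
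\begin{equation}\label{eq:tail}
 U=-4\mu\log\rho+c_\infty+O(\rho^{-\sigma}),\qquad \rho U'=-4\mu+O(\rho^{-\sigma})
\end{equation}
as $\rho\to\infty$, where $c_\infty$ is continuous in $\lambda$. Moreover,
\begin{equation}\label{eq:poh-profile}
 \mu^2=A\mu_1+\mu_2,\qquad\text{that is,}\qquad \mu=A+(1-A)t .
\end{equation}
In particular, $\sigma<2$ if $a\ne1$. The function $\lambda\mapsto t$ is strictly monotone, with range
\[
 \{t\in(0,1):A+(1-A)t>|A-1|\}.
\]
\end{lemma}

\begin{proof}
The function $-\rho U'=\int_0^\rho sF\,ds$ is positive and increasing, so $U\le0$ exists globally. Put $a_*=\min\{a,1\}$. If $-a_*\rho U'\le2$ everywhere, then $F\ge c\rho^{-2}$ for $\rho\ge1$, which makes $-\rho U'$ unbounded. Hence $-a_*\rho U'>2$ at some radius. This persists for larger radii and nearby $\lambda$, so $F\le C\jp z^{-2-s_0}$ for some $s_0>0$, locally uniformly in $\lambda$.

It follows that the masses are finite and continuous and that $\sigma>0$. The identity $\rho U'+4\mu=\int_\rho^\infty sF\,ds$ gives \eqref{eq:tail} with exponent $s_0$. Therefore $F_i\le C\jp z^{-2-\sigma_i}$, and the same identity improves the exponent to $\sigma$. Integration of
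\[
 \bigl(\tfrac12\rho^2U'^2+\rho^2(AF_1+F_2)\bigr)'=2\rho(AF_1+F_2)
\]
gives \eqref{eq:poh-profile}. If $a\ne1$, then $\mu<\max\{A,1\}$, so $\sigma<2$.

For $a=1$ we have $t=1/(1+\lambda)$. For $a\ne1$, write $\lambda=e^{(a-1)\alpha}$. The functions $U_\lambda(e^{\alpha/2}x)+\alpha$, $\alpha\in\R$, are exactly the radial solutions of \eqref{eq:main} with $N=0$. By the existence and uniqueness statement \eqref{eq:radial}, $\mu$ is a continuous bijection from $(0,\infty)$ onto the set of numbers that lie strictly between $A$ and $1$ and exceed $|A-1|$. The last assertion now follows from \eqref{eq:poh-profile}.
\end{proof}

\subsection{Force balance on a regular polygon}
Except in Section~\ref{sec:area}, we assume \eqref{eq:hyp} from now on. Set
\[
 P(\nu_1,\nu_2)=(\nu_1+\nu_2)^2-\frac{A\nu_1+n\nu_2}S,\qquad
 D=n-S+A(S-1),\qquad t_S=\frac{A(S-1)}D .
\]
Then $D>0$ and $0<t_S<1$. The equation $P(\nu_1,\nu_2)=0$ is the Pohozaev identity for $\beta_i=4S\nu_i$.

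\begin{lemma}[The balanced profile]\label{lem:balance}
The function $\lambda\mapsto P(\mu_1,\mu_2)$ has exactly one zero $\lambda_S$, and it changes sign there. At $\lambda_S$ we have $\mu=m_S$ and $S\mu_1>A$. Moreover,
\begin{equation}\label{eq:BS}
 B_S=4\bigl(A+(n-A)t_S\bigr),\qquad A<\frac n2,\qquad 2n<B_S^*<4(n-A)=\inf\Irad .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:poh-profile},
\[
 P(\mu_1,\mu_2)=\frac\mu S\bigl((S-1)\mu-Nt\bigr)=\frac{\mu D}S\,(t_S-t).
\]
Since $A+(1-A)t_S=m_S>|A-1|$, Lemma~\ref{lem:profile} gives the unique zero and the sign change. At this zero $S\mu=A+(n-A)t_S$, which is the formula for $B_S$.

Since $0<B_S<4(n-A)$, we have $n>A$, and hence $4A<B_S<4(n-A)$. Thus $A<n/2$, and $4n-B_S$ lies in the same interval as $B_S$. Also $B_S\ne2n$, because $\gamma_S\ne0$. This proves \eqref{eq:BS}. Finally, the first identity in \eqref{eq:equiv}, with $\beta_i=4S\mu_i$, gives $S\mu_1>A$.
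\end{proof}

Put
\begin{equation}\label{eq:gamma}
 p_1=\frac1S-1<0,\qquad p_2=\frac nS-1>0,\qquad
 \gamma=\gamma(\lambda)=\frac nS-2\mu=p_2-\frac{\sigma_2}2 .
\end{equation}
Fix a compact interval $\Lambda$, with $\lambda_S$ in its interior, on which $\gamma\notin\{0,1,2,\dots\}$. Then $\gamma$ has constant sign on $\Lambda$. If $\gamma>0$, we also use the singular Liouville bubble
\[
 W(z)=-2\log(1+|z|^{2\gamma}),\qquad
 -\Delta W=H:=8\gamma^2|z|^{2\gamma-2}e^W,\qquad \int_{\R^2}H=8\pi\gamma .
\]
All estimates below are uniform for $\lambda\in\Lambda$.

\subsection{Linearized modes}
Fix $q\in(1,2)$ such that $q|p_1|<1$ and, if $\gamma>0$, also $q(1-\gamma)<1$ on $\Lambda$. Then fix $\tau>0$ such that, on $\Lambda$,
\begin{equation}\label{eq:tau}
 6\tau<\min\{\sigma,\,2|\gamma|,\,2-2/q\},\qquad\text{and}\qquad 6\tau<2-\sigma\ \text{ if }a\ne1 .
\end{equation}
Let $Y\subset L^1(\R^2)$ be the Banach space of functions with $g(\bar z)=g(z)$ and
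\[
 \|g\|:=\bigl\|\jp z^{2-2/q+\tau}g\bigr\|_{L^q}<\infty .
\]
The functions $\jp z^{2\tau}F_i$ and $\jp z^{2\tau}H$ belong to $Y$ and depend continuously on $\lambda$. Define
\[
 \cN g(z)=\frac1{2\pi}\int_{\R^2}\log\frac{|w|}{|z-w|}\,g(w)\,dw,
\]
so that $-\Delta\cN g=g$ and $\cN g(0)=0$. The exponent conjugate to $q$ exceeds two, so H\"older's inequality gives
\begin{equation}\label{eq:potential}
 |\cN g(z)|\le C\|g\|\log(2+|z|),\qquad
 |\cN g(z)-\cN g(z')|\le C\|g\|\,|z-z'|^{2-2/q}.
\end{equation}
In particular, $|\cN g(z)|\le C\|g\|\,|z|^{\tau/2}$.

Suppose that $-\Delta\Phi=G$, where $|G|\le C\jp z^{-2-\sigma}$, $\int G=0$, and $\Phi\to0$ at infinity. Then $\Phi=-\frac1{2\pi}\log|\cdot|*G$, and Fubini's theorem gives
\begin{equation}\label{eq:green}
 \int_{\R^2}G\,\cN g=\int_{\R^2}\Phi\,g\qquad(g\in Y).
\end{equation}

Put $V=a_1F_1+a_2F_2$ and $Z=\partial_1U$. Let $K=\chi_0Z$, where $\chi_0\in C_c^\infty(B_1)$ is a fixed radial function with $\chi_0\ge0$ and $\chi_0\not\equiv0$. Then $\int K=0$ and $\int KZ>0$.

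\begin{lemma}[Invertibility]\label{lem:linear}
The operators
\[
 \cL g=g-V\cN g+\Bigl(\int gZ\Bigr)K,\qquad
 \widetilde\cL g=g-H\cN g\quad(\text{if }\gamma>0)
\]
are invertible on $Y$. Their inverses are norm continuous in $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:potential}, the Arzel\`a--Ascoli theorem and dominated convergence, both operators are compact perturbations of the identity. They are norm continuous in $\lambda$, so it suffices to prove injectivity.

Let $\cL g=0$. Pairing with $Z$ and using \eqref{eq:green} with $\Phi=Z$ and $G=VZ$ gives $\int gZ=0$. Thus $\phi=\cN g$ solves $\Delta\phi+V\phi=0$, vanishes at zero, and grows at most logarithmically. Its radial mode is zero, and its first mode is a multiple of $Z$.

For a mode $l\ge2$ we use the comparison in \cite[Lemma 2.1]{LZ}. Let $\xi\sim\rho^l$ be the regular solution of the mode equation, and put $w=-U'>0$. Then
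\[
 \bigl(\rho w^2(\xi/w)'\bigr)'=(l^2-1)\rho^{-1}w\xi .
\]
Hence $\xi$ stays positive and $\rho w^2(\xi/w)'\ge c>0$ for $\rho\ge1$. Since $w\sim4\mu/\rho$, we get $\xi\ge c'\rho$ for large $\rho$, so this mode does not occur in $\phi$. Therefore $g=V\phi$ is a multiple of $VZ$, and $\int gZ=0$ forces $g=0$.

Let $\widetilde\cL g=0$. Then $\phi=\cN g$ solves $\Delta\phi+H\phi=0$. The equation for its mode $l\ge0$ has the solution
\[
 \rho^l\,\frac{(l+\gamma)+(l-\gamma)\rho^{2\gamma}}{1+\rho^{2\gamma}},
\]
and reduction of order shows that every independent solution is unbounded at zero. For $l=0$ the displayed function does not vanish at zero. For $l\ge1$ it grows like $\rho^l$, because $l\ne\gamma$. Hence $\phi=0$ and $g=0$.
\end{proof}

\section{An area bound and sharpness of the radial interval}\label{sec:area}

The following Bishop-type inequality is obtained from the comparison argument of Heintze and Karcher \cite{HK}, applied to large circles. For metrics of constant curvature with conical points, it corresponds to the necessary condition of Luo and Tian \cite{LT}.

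\begin{lemma}[Area seen from infinity]\label{lem:area}
Let $w\in C^2(\R^2)$ satisfy $-\Delta w\ge2e^w$, and suppose that $x\cdot\nabla w\to-2(1+\theta)$ as $|x|\to\infty$, where $\theta>0$. Then
\[
 \int_{\R^2}e^w\le4\pi\theta .
\]
The inequality is strict unless $-\Delta w\equiv2e^w$.
\end{lemma}

\begin{proof}
We claim that, for every $r>0$,
\begin{equation}\label{eq:disk}
 \int_{B_r}e^w\le\int_0^{2\pi}\Bigl\{(-2-r\partial_rw)^++re^{w/2}\Bigr\}(re^{i\vartheta})\,d\vartheta .
\end{equation}
By Jensen's inequality, mollification preserves the differential inequality. We may thus assume that $w$ is smooth.

The metric $e^w|dx|^2$ has Gaussian curvature $K_w=-\frac12e^{-w}\Delta w\ge1$. Each point of $B_r$ is joined to $\partial B_r$ by a shortest path. This path is a geodesic normal to the boundary, with no focal point before its end. Along such a geodesic, the Jacobian $J(s)$ of the inward normal exponential map satisfies
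\[
 J''+K_wJ=0,\qquad J(0)=1,\qquad
 J'(0)=\kappa:=-e^{-w/2}\Bigl(\frac1r+\frac{\partial_rw}2\Bigr).
\]
By Sturm comparison, $J(s)\le\cos s+\kappa\sin s$ up to the first zero of $J$. The integral of the right side up to its own first zero equals $\kappa+\sqrt{1+\kappa^2}\le2\kappa^++1$. Integrating over the boundary, whose length element is $re^{w/2}d\vartheta$, proves \eqref{eq:disk}.

As $r\to\infty$, the first term in braces tends to $2\theta$ and the second tends to zero, uniformly in $\vartheta$. This gives the bound.

If $-\Delta w>2e^w$ somewhere, take a nonzero smooth $\varphi\ge0$ with compact support in the open set where this holds. For small $s>0$, the function $w+s\varphi$ satisfies the hypotheses with the same $\theta$ and has larger area. Hence the bound for $w$ is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $u$ solve \eqref{eq:main}. By \eqref{eq:radial} and \eqref{eq:equiv}, it suffices to show that $\beta\in\Irad$. If $A<n\le2A$, then $\Irad=(4A,4n)$, and this follows from the Pohozaev identity.

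Let $A>n$, so that $4n<\beta<4A$. By \eqref{eq:known}, Lemma~\ref{lem:area} applies to $w=au+\log(a/2)$ with $\theta=a\beta/2-1>0$. It gives $\pi a\beta_1<4\pi(a\beta/2-1)$, that is,
\[
 \beta_2>4A-\beta .
\]
The Pohozaev identity gives $\beta_2=\beta(4A-\beta)/(4(A-n))$. Dividing by $4A-\beta>0$, we obtain $\beta>4(A-n)$. Thus $\beta\in\Irad$.
\end{proof}

Applied to $w=aU+\log(a\lambda/2)$, Lemma~\ref{lem:area} also gives
\begin{equation}\label{eq:area-profile}
 a\mu_1<\sigma_1/2
\end{equation}
for every profile \eqref{eq:profile}. This will determine a sign in Section~\ref{sec:tail}.

\section{Lyapunov--Schmidt reduction for a polygonal cluster}\label{sec:reduction}

\subsection{The quotient equation}
The power map, familiar from the singular Liouville equation \cite{PrT}, identifies the $S$ cores with a single one. For $\eps>0$, put $h_i(z)=|1+\eps z|^{2p_i}$ and consider
\begin{equation}\label{eq:quotient}
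 -\Delta v=f_1+f_2,\qquad f_1=\lambda h_1e^{av},\quad f_2=h_2e^v .
\end{equation}
We write $\widehat\mu_i=\frac1{8\pi}\int f_i$ and $\widehat\mu=\widehat\mu_1+\widehat\mu_2$.

\begin{lemma}\label{lem:lift}
Let $v$ be a continuous distributional solution of \eqref{eq:quotient} with $\widehat\mu<\infty$. Define $d>0$ and $c_0\in\R$ by
\begin{equation}\label{eq:d}
 d^{2(n-A)}=\lambda^{-A}(S/\eps)^{2(1-A)},\qquad e^{c_0}=(S/\eps)^2d^{-2n}.
\end{equation}
Then $u(x)=v(z)+c_0$, where $1+\eps z=(x/d)^S$, solves \eqref{eq:main} with $\beta_i=4S\widehat\mu_i$.
\end{lemma}

\begin{proof}
We have $|dz/dx|^2=(S/\eps)^2d^{-2}|x/d|^{2S-2}$. Hence, for $x\ne0$,
\[
 -\Delta u=(S/\eps)^2d^{-2}\bigl(\lambda e^{av}+|x/d|^{2N}e^v\bigr)=e^{au}+|x|^{2N}e^u .
\]
Since $u$ is bounded near zero, the singularity is removable, and elliptic regularity gives $u\in C^2$. The map $x\mapsto z$ has degree $S$, which gives the masses.
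\end{proof}

By \eqref{eq:d}, as $\eps\to0$ the polygon collapses onto the string if $a<1$ and escapes to infinity if $a>1$.

\subsection{Approximation}
Suppose first that $\gamma>0$. For $|z|\gg1/\eps$, the density $h_2F_2$ behaves like $e^{c_\infty}\eps^{2p_2}|z|^{2\gamma-2}$. We match it with $R^{-2}H(z/R)$ by defining $R$ through
\begin{equation}\label{eq:R}
 (\eps R)^{2\gamma}=8\gamma^2e^{-c_\infty}\eps^{-\sigma_2}.
\end{equation}
Thus $\eps R\to\infty$, and $\log R\le CL$ with $L=|\log\eps|$. For $g,\widetilde g\in Y$, set
\[
 \phi=\cN g,\qquad \widetilde\phi=\cN\widetilde g,\qquad
 \omega(z)=(W+\widetilde\phi)(z/R),\qquad v=U+\phi+\omega .
\]
Let $\chi$ be the indicator function of $\{|z|\le2/\eps\}$, and put $k_1=h_1$ and $k_2=\chi h_2$. With $z=R\zeta$, equations \eqref{eq:gamma} and \eqref{eq:R} give
\begin{equation}\label{eq:outer}
 \begin{gathered}
 R^2\bigl((1-\chi)f_2\bigr)(z)=H(\zeta)\,\Theta(\zeta)\,e^{\phi(R\zeta)+\widetilde\phi(\zeta)},\\
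 \Theta(\zeta)=(1-\chi(z))\Bigl|1+\frac1{\eps z}\Bigr|^{2p_2}e^{U(z)+4\mu\log|z|-c_\infty}.
 \end{gathered}
\end{equation}

If $\gamma<0$, there is no outer bubble. We then take $\chi\equiv1$ and $\omega=0$, and omit every term below that involves $R$ or a tilde.

\begin{lemma}\label{lem:error}
As $\eps\to0$,
\[
 \eta:=\sum_i\|\jp z^{2\tau}(k_i-1)F_i\|\le C\eps^{\min\{1,\sigma\}-3\tau},\qquad
 \widetilde\eta:=\|\jp\zeta^{2\tau}(\Theta-1)H\|\to0 .
\]
\end{lemma}

\begin{proof}
Put $s_0=\min\{1,\sigma\}-3\tau\in(0,1)$. The $q$th power of the $i$th term of $\eta$ is at most
\[
 C\int|k_i-1|^q\jp z^{(3\tau-\sigma_i)q-2}\,dz .
\]
On $|\eps z|\le1/2$ we have $|k_i-1|\le C\eps|z|$, and the weight is at most $|z|^{-s_0q-2}$. This region contributes $O(\eps^{s_0q})$. With $w=\eps z$, the rest is at most
\[
 C\eps^{(\sigma_i-3\tau)q}\int_{|w|>1/2}\bigl(1+k_i(w/\eps)\bigr)^q|w|^{(3\tau-\sigma_i)q-2}\,dw .
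\]
The last integral is independent of $\eps$. It converges at $w=-1$ because $q|p_1|<1$. At infinity $k_i$ is bounded unless $i=2$ and $\gamma<0$, and in that case $2p_2+3\tau-\sigma_2=2\gamma+3\tau<0$. This proves the first estimate.

By \eqref{eq:tail} and $\eps R\to\infty$, the function $\Theta$ is uniformly bounded and tends to one locally uniformly away from zero. This proves the second.
\end{proof}

\subsection{The nonlinear family}

\begin{proposition}\label{prop:family}
For small $\eps>0$ and $\lambda\in\Lambda$, there are $g,\widetilde g\in Y$ and $c\in\R$ such that
\begin{equation}\label{eq:projected}
 -\Delta v=f_1+f_2-cK .
\end{equation}
The numbers $c$ and $\widehat\mu$ are continuous in $(\lambda,\eps)$. As $\eps\to0$, we have $v\to U$ locally uniformly and
\begin{equation}\label{eq:masses}
 \widehat\mu_1\to\mu_1,\qquad \widehat\mu_2\to\mu_2+\max\{\gamma,0\},
\end{equation}
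uniformly on $\Lambda$. If $\gamma<0$, then $\|g\|\le C\eta$.
\end{proposition}

\begin{proof}
We solve the system
\begin{equation}\label{eq:system}
 \begin{aligned}
 \cL g&=\cR:=\sum_iF_i\bigl\{k_ie^{a_i(\phi+\omega)}-1-a_i\phi\bigr\},\\
 \widetilde\cL\widetilde g&=\widetilde\cR:=H\bigl\{\Theta e^{\phi(R\,\cdot)+\widetilde\phi}-1-\widetilde\phi\bigr\}.
 \end{aligned}
\end{equation}
With $c=\int gZ$, the first equation says that $F+g=f_1+\chi f_2-cK$. By \eqref{eq:outer}, the second says that $R^{-2}(H+\widetilde g)(z/R)=(1-\chi)f_2$. Their sum is \eqref{eq:projected}.

Give $Y\times Y$ the norm $L^2\|g\|+\|\widetilde g\|$, and work in the closed ball of small fixed radius $\delta_0$. By \eqref{eq:potential},
\[
 |\phi(R\zeta)|\le CL\|g\|\log(2+|\zeta|),\qquad |\omega(z)|\le C(|z|/R)^{\tau/2}.
\]
Since $W\le0$, all exponentials in \eqref{eq:system} are at most $C\jp\cdot^{\tau/2}$ when $\delta_0$ is small. Consequently,
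\begin{equation}\label{eq:pointwise}
 \begin{aligned}
 |k_ie^{a_i(\phi+\omega)}-1|&\le C\jp z^\tau\bigl(|k_i-1|+\|g\|+R^{-\tau/2}\bigr),\\
 |\Theta e^{\phi(R\,\cdot)+\widetilde\phi}-1|&\le C\jp\zeta^\tau\bigl(|\Theta-1|+L\|g\|+\|\widetilde g\|\bigr).
 \end{aligned}
\end{equation}
At $g=\widetilde g=0$ this gives $\|\cR\|\le C(\eta+R^{-\tau/2})$ and $\|\widetilde\cR\|\le C\widetilde\eta$.

Let a dot denote the difference between the values at two points of the ball. We differentiate pointwise along the segment joining them and use \eqref{eq:potential} and \eqref{eq:pointwise}. This gives
\begin{align*}
 \|\dot\cR\|&\le C(\eta+\delta_0+R^{-\tau/2})\|\dot g\|+CR^{-\tau/2}\|\dot{\widetilde g}\|,\\
 \|\dot{\widetilde\cR}\|&\le CL\|\dot g\|+C(\widetilde\eta+\delta_0)\|\dot{\widetilde g}\| .
\end{align*}
By Lemma~\ref{lem:linear}, the map $T=(\cL^{-1}\cR,\widetilde\cL^{-1}\widetilde\cR)$ therefore has Lipschitz constant at most
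\[
 C\bigl(\delta_0+\eta+\widetilde\eta+L^2R^{-\tau/2}+L^{-1}\bigr).
\]
This is at most $1/2$ for small $\delta_0$ and $\eps$. By Lemma~\ref{lem:error}, the norm of $T(0)$ is at most
\[
 C\bigl(L^2\eta+L^2R^{-\tau/2}+\widetilde\eta\bigr)=o(1).
\]
Hence $T$ has a unique fixed point in the ball, and its norm is at most twice that of $T(0)$. In particular, $v\to U$ locally uniformly, and $\|g\|\le C\eta$ if $\gamma<0$.

By \eqref{eq:pointwise}, $f_1\to F_1$ and $\chi f_2\to F_2$ in $Y$. If $\gamma>0$, we also have $\int(1-\chi)f_2=\int(H+\widetilde g)\to8\pi\gamma$. This proves \eqref{eq:masses}.

For fixed $(g,\widetilde g)$, the value of $T$ is continuous in $(\lambda,\eps)$. This follows from dominated convergence and, near the singularity of $h_1$, from the continuity of dilations in $L^q$. Since the contraction is uniform and the fixed point is interior, the fixed point is continuous. So are $c$ and $8\pi\widehat\mu=\int(F+g)+\int(H+\widetilde g)$, where the last integral is absent if $\gamma<0$.
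\end{proof}

\subsection{The multiplier}
A dilation about the string acts on the core, to leading order, as a translation. The Pohozaev identity therefore determines $c$.

\begin{lemma}\label{lem:multiplier}
Uniformly on $\Lambda$,
\[
 \lim_{\eps\to0}\frac c\eps=\frac{16\pi P(\mu_1,\mu_2)}{\int KZ}.
\]
\end{lemma}

\begin{proof}
Use cylindrical coordinates $1+\eps z=e^{s+i\vartheta}$. In these coordinates, the density of $f_i\,dz$ is a constant multiple of $e^{2(1+p_i)s+a_iv}$. As $s\to-\infty$, the function $v$ is bounded. As $s\to+\infty$, it is $O(s)$, and the bounds in the preceding proof give, for fixed $\eps$,
\[
 f_1=O(|z|^{-2-\sigma_1+\tau}),\qquad f_2=O(|z|^{-2-2|\gamma|+\tau}).
\]
Thus $v_{ss}+v_{\vartheta\vartheta}$ decays exponentially at both ends. Separation of variables and $\int K=0$ show that $(v_s,v_\vartheta)$ tends to $(0,0)$ at $-\infty$ and to $(-4\widehat\mu,0)$ at $+\infty$.

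Multiply \eqref{eq:projected} by $v_s=(z+\eps^{-1}\mathbf e_1)\cdot\nabla v$, where $\mathbf e_1=(1,0)$, and integrate over the cylinder. We obtain
\[
 -16\pi\widehat\mu^2=-16\pi\sum_i\frac{1+p_i}{a_i}\widehat\mu_i-c\int Kv_s\,dz,
\]
that is,
\begin{equation}\label{eq:multiplier}
 \frac c\eps\int K\,(\eps z+\mathbf e_1)\cdot\nabla v\,dz=16\pi P(\widehat\mu_1,\widehat\mu_2).
\end{equation}
After an integration by parts, the local uniform convergence $v\to U$ shows that the integral tends to $\int KZ$. Finally,
\[
 P(\mu_1,\mu_2+\gamma)-P(\mu_1,\mu_2)=\gamma(2\mu+\gamma-n/S)=0 .
\]
By \eqref{eq:masses}, the right side of \eqref{eq:multiplier} thus tends to $16\pi P(\mu_1,\mu_2)$ for either sign of $\gamma$.
\end{proof}

\section{Tail estimates and expansion of the mass}\label{sec:tail}

In this section $\gamma_S<0$ and $a\ne1$. We find the term that links the scale $\eps$ to the mass. In \cite{LZ}, the first correction to the point forces involves a quadrupole moment of the cores. Here it comes from the more slowly decaying exponential, because $\sigma<2$.

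For $-1<p<\sigma/2$, set
\[
 M_p(s)=\frac1{2\pi}\int_0^{2\pi}|1+se^{i\vartheta}|^{2p}\,d\vartheta-1,\qquad
 \mathcal J(p)=\int_0^\infty M_p(s)\,s^{-1-\sigma}\,ds .
\]
The integral converges, since $M_p$ is locally integrable, is $O(s^2)$ at zero, and is $O(1+s^{2p})$ at infinity. Let $j$ be the index with $\sigma_j=\sigma$. Thus $j=1$ if $a<1$ and $j=2$ if $a>1$. Note that $2p_i<\sigma_i$ for both $i$, by \eqref{eq:gamma}.

\begin{lemma}[Sign of the tail coefficient]\label{lem:sign}
At $\lambda=\lambda_S$, we have $\mathcal J(p_j)>0$.
\end{lemma}

\begin{proof}
The function $\mathcal J$ is strictly convex, and $\mathcal J(0)=0$. Moreover,
\[
 2\pi\mathcal J(p)=\mathrm{p.v.}\int_{\R^2}\frac{|y|^{2p}-1}{|y-1|^{2+\sigma}}\,dy
\]
is a constant multiple of $(-\Delta)^{\sigma/2}|y|^{2p}$ at $y=1$. The Riesz kernel $|y|^{\sigma-2}$ is a multiple of the fundamental solution of $(-\Delta)^{\sigma/2}$ in the plane \cite{La}. Hence $\mathcal J(\sigma/2-1)=0$, and $\mathcal J$ is positive outside $[\sigma/2-1,0]$.

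This settles the case $j=2$, since $p_2>0$. If $j=1$, Lemma~\ref{lem:balance} and \eqref{eq:area-profile} give $1/S<a\mu_1<\sigma/2$. Thus $p_1<\sigma/2-1$.
\end{proof}

\begin{proposition}\label{prop:direction}
If $\eps$ is sufficiently small and $c(\lambda,\eps)=0$, then $4S\widehat\mu>B_S$.
\end{proposition}

\begin{proof}
Put $\widehat t=\widehat\mu_2/\widehat\mu$ and $E=\widehat\mu^2-A\widehat\mu_1-\widehat\mu_2$. By \eqref{eq:multiplier}, $P(\widehat\mu_1,\widehat\mu_2)=0$, so $S\widehat\mu=A+(n-A)\widehat t$. Together with \eqref{eq:BS}, this gives
\[
 4S\widehat\mu-B_S=4(n-A)(\widehat t-t_S),\qquad
 E=\frac{\widehat\mu D}S(\widehat t-t_S).
\]
It therefore suffices to prove that $E>0$.

Set $e_i=f_i-F_i-a_iF_i\phi$. Since $c=0$, we have $g=V\phi+e_1+e_2$. The bound $\|g\|\le C\eta$ gives
\begin{equation}\label{eq:ei}
 \|e_i-(h_i-1)F_i\|
 =\bigl\|F_i\{(h_i-1)(e^{a_i\phi}-1)+e^{a_i\phi}-1-a_i\phi\}\bigr\|\le C\eta^2 .
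\end{equation}
Also $8\pi(\widehat\mu_i-\mu_i)=a_i\int F_i\phi+\int e_i=O(\eta)$. We expand $E$ about $(\mu_1,\mu_2)$, using \eqref{eq:poh-profile} and $2\mu-1/a_i=\sigma_i/(2a_i)$:
\begin{equation}\label{eq:E}
 16\pi E=\sum_i\Bigl(\sigma_i\int F_i\phi+\frac{\sigma_i}{a_i}\int e_i\Bigr)+O(\eta^2).
\end{equation}

To eliminate $\phi$, put $Z_0=z\cdot\nabla U+4\mu$. By \eqref{eq:tail}, $Z_0$ is bounded and tends to zero at infinity. It satisfies
\[
 -\Delta Z_0=\operatorname{div}(zF)=VZ_0-\sum_i\sigma_iF_i,
\]
and the right side has integral zero. Applying \eqref{eq:green} with $\Phi=Z_0$, we obtain
\[
 \sum_i\sigma_i\int F_i\phi=-\sum_i\int Z_0e_i .
\]
By Lemma~\ref{lem:error} and \eqref{eq:tau}, $\eta^2=o(\eps^\sigma)$. Hence \eqref{eq:ei} and \eqref{eq:E} yield
\[
 16\pi E=\sum_i\int(h_i-1)Q_i\,dz+o(\eps^\sigma),\qquad
 Q_i=\Bigl(\frac{\sigma_i}{a_i}-Z_0\Bigr)F_i .
\]

Each $Q_i$ is radial and bounded, and $\rho^{2+\sigma_i}Q_i(\rho)$ has a limit $\kappa_i>0$ at infinity. Integration in polar coordinates gives
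\[
 \eps^{-\sigma}\int(h_i-1)Q_i\,dz
 =2\pi\int_0^\infty M_{p_i}(s)\,\bigl[(s/\eps)^{2+\sigma}Q_i(s/\eps)\bigr]\,s^{-1-\sigma}\,ds .
\]
The bracket is bounded by $C\min\{1,s^{\sigma-\sigma_i}\}$. It tends to $\kappa_j$ if $i=j$ and to zero otherwise.

Along any sequence of zeros of $c$ with $\eps\to0$, Lemmas~\ref{lem:balance} and~\ref{lem:multiplier} give $\lambda\to\lambda_S$. Since $\sigma<2$ and $2p_i<\sigma_i$, dominated convergence shows that
\[
 \eps^{-\sigma}E\longrightarrow\tfrac18\,\kappa_j\,\mathcal J(p_j)\big|_{\lambda=\lambda_S}.
\]
This limit is positive by Lemma~\ref{lem:sign}.
\end{proof}

\section{Completion of the constructions and realizations}\label{sec:completion}

\subsection{Polygonal solutions}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
The assertions about $a$ and $B_S^*$ are contained in \eqref{eq:BS}.

(i) By Lemmas~\ref{lem:balance} and~\ref{lem:multiplier}, $c(\cdot,\eps)$ has opposite signs at the endpoints of $\Lambda$ for all small $\eps$. It therefore has a zero $\lambda_\eps$, and all its zeros tend to $\lambda_S$. Lemma~\ref{lem:lift} turns the corresponding $v$ into a solution $u_\eps$ of \eqref{eq:main}. This solution is invariant under $x\mapsto e^{2\pi i/S}x$ and $x\mapsto\bar x$. By \eqref{eq:masses}, its mass tends to
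\[
 4S\bigl(m_S+\max\{\gamma_S,0\}\bigr)=B_S^* .
\]
For small $\eps$ the mass is thus below $\inf\Irad$. Hence $u_\eps$ is not radial, and $\beta_1>4A$ by \eqref{eq:equiv}.

Let $d_\eps$ be given by \eqref{eq:d}. The convergence of the cores follows from $v\to U_{\lambda_S}$, $v(0)=0$, and the expansion $(1+\eps z/S)^S=1+\eps z+O(\eps^2)$ on compact sets.

(ii) Fix a small $\eps_0>0$. The zeros of $c(\cdot,\eps_0)$ form a nonempty compact set. By Proposition~\ref{prop:direction}, the minimum of $4S\widehat\mu$ on this set is $B_S+\delta$ for some $\delta>0$.

Let $\beta\in(B_S,B_S+\delta)$. Choose $\eps_1<\eps_0$ so small that $4S\widehat\mu<\beta$ at every zero of $c(\cdot,\eps_1)$. The continuous function $c$ on $\Lambda\times[\eps_1,\eps_0]$ is positive on one of the sides $\lambda\in\partial\Lambda$ and negative on the other. By the Leray--Schauder continuation principle, its zero set contains a connected set that meets both $\eps=\eps_1$ and $\eps=\eps_0$. The continuous function $4S\widehat\mu$ takes the value $\beta$ on this set, and Lemma~\ref{lem:lift} gives a solution of mass $\beta$.
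\end{proof}

\subsection{Admissible parameters}

\begin{proof}[Proof of Corollary~\ref{cor:failure}]
(i) Take $S=2$. As $A$ increases from $0$ to $1$, the number $m_2=NA/(N-1+A)$ increases strictly from $0$ to $1$. It equals $1-A$ at a unique $A_0\in(0,1)$. There $2m_2=2-2A_0<n-A_0$, because $n>2$. Thus the first three conditions in \eqref{eq:hyp} hold for $A$ slightly larger than $A_0$. Since $\gamma_2$ is strictly monotone in $A$, the fourth holds on a subinterval.

(ii) Suppose first that $a\ge1$, and take the integer $S\in(n-3,n-2]$. Then
\[
 m_S=\frac N{N+(a-1)(n-S)}\le1,
\]
so $B_S\le4(n-2)<4(n-A)$. As $N\to\infty$, we have $m_S\to1>|A-1|$ and $\gamma_S\to-1$. Hence \eqref{eq:hyp} holds for large $N$.

Now let $a<1$ and $S\in\{2,3\}$. As $N\to\infty$,
\[
 m_S=A-\frac{(S-1)A(A-1)}N+O(N^{-2}),
\]
so the first three conditions in \eqref{eq:hyp} hold for large $N$. Moreover,
\[
 2\gamma_2-3\gamma_3=6m_3-4m_2=2A-\frac{8A(A-1)}N+O(N^{-2}).
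\]
This tends to $2A$ and eventually differs from $2A$, so it is not an integer for large $N$. Hence at least one of $\gamma_2$ and $\gamma_3$ is not an integer, and Theorem~\ref{thm:polygon} applies with the corresponding $S$.

(iii) Let $I\subset(2n,4n)$ be an open interval of length greater than $12$. Then $n>6$ and $\Irad=(4(n-A),4n)$. We may assume that $I$ does not meet $\Irad$, so that $I\subset(2n,4(n-A))$. The function
\[
 B(s)=\frac{4sN}{a(n-s)+s-1},\qquad 1\le s\le n,
\]
increases from $4A<2n$ to $4n$. Its denominator is at least $N\min\{a,1\}$, so
\[
 0<B'(s)\le\frac{4(an-1)}{N\min\{a,1\}^2}\le12 .
\]
Thus $B^{-1}(I)$ is an open subinterval of $(1,n)$ of length greater than one, and it contains an integer $S$. Since $B_S>2n$, we have $\gamma_S<0$. If $a\ne1$, then $m_S>\min\{A,1\}\ge|A-1|$; if $a=1$, then $m_S=1>|A-1|$. Hence \eqref{eq:hyp} holds, and Theorem~\ref{thm:polygon}(i) gives solutions with mass in $I$.
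\end{proof}

\end{document}
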